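# A short proof of instantaneous Type I blow-up for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov, Dai and Palasek proved that a smooth periodic Navier–Stokes flow can be continued past any given time by a second solution. This solution is smooth at every later time and blows up from the right at the Type I rate. We give a short, elementary proof of the full theorem in all dimensions $d\ge2$. The singular solution is a limit of exact smooth solutions, each obtained from the previous one by adding two shear waves and applying Gronwall's inequality. The proof also gives the $L^\infty_t\dot W^{-1,\infty}_x$ bound in dimension two, and a continuous family of periodic solutions with the same data.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carry the normalized measure, and let $\mathbb P$ be the Leray projection. With viscosity normalized to one, the Navier–Stokes equations are

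$$\partial_tu-\Delta u+\mathbb P\operatorname{div}(u\otimes u)=0,\qquad \operatorname{div}u=0 .$$

A *weak solution* with data $u_0$ is a divergence-free field $u\in L^2(\mathbb T^d\times[0,T])$ such that

$$\int u_0\cdot\phi(0)\,dx+\int_0^T\!\!\int u\cdot(\partial_t\phi+\Delta\phi+u\cdot\nabla\phi)\,dx\,dt=0 \tag{1.1}$$

for every smooth divergence-free $\phi$ that vanishes for $t\ge T$.

**Theorem 1.** *Let $d\ge2$, let $U$ be a smooth solution on $\mathbb T^d\times[0,T]$, and let $T_*\in[0,T)$. Let $F:[0,\infty)\to[0,\infty)$ be a Borel function with $F(r)\to\infty$ as $r\to\infty$. Then there is a weak solution $u$ on $[0,T]$ with data $U(0)$ and the following properties.*

1. *$u=U$ on $[0,T_*]$.*
2. *$u$ is a smooth solution on $(T_*,T]$, and $\|u(t)\|_\infty\to\infty$ as $t\downarrow T_*$. Along a sequence $t_k\downarrow T_*$,*
$$\|u(t_k)\|_\infty\ge\frac1{\sqrt{t_k-T_*}},\qquad \|(\partial_1u_2-\partial_2u_1)(t_k)\|_\infty\ge\frac1{t_k-T_*}.$$
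3. *$u$ is weak-∗ continuous on $[0,T]$ with values in $BMO^{-1}$.*
4. *$u\in L^\infty(0,T;\dot W^{-1,\infty})$, and for $t\in(T_*,T]$,*
$$\|u(t)\|_\infty\le\frac C{\sqrt{t-T_*}},\qquad\|\nabla u(t)\|_\infty\le\frac C{t-T_*}.$$
5. *$u\in L^2(0,T;L^p)$ for every $p<\infty$, and*
$$\int_0^T\frac{\|u(t)\|_\infty^2}{1+F(\|u(t)\|_\infty)}\,dt+\int_0^T\frac{\|\nabla u(t)\|_\infty}{1+F(\|\nabla u(t)\|_\infty)}\,dt<\infty .$$

Every smooth divergence-free $u_0$ generates a smooth solution $U$ on some interval $[0,T]$. Taking $F(r)=(\log\log(e+r))^c$ therefore gives every assertion of the main theorem of Cheskidov, Dai and Palasek [CDP1, Theorem 1.1].

### Previous work

The theorem is due to [CDP1], where the $\dot W^{-1,\infty}$ bound is proved for $d\ge3$ and the extension to general $F$ is indicated in a remark. To my knowledge, theirs is the only existing proof. The mechanism has since been explained in a dyadic model [CDP2] and adapted to other problems [D, DY, CH].

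The proof in [CDP1] builds the whole infinite cascade as an approximate solution. It uses $d(d+1)/2$ families of pipe flows, a rank-one decomposition of matrices, mollified amplitudes, tuned frequency scales, and commutator and stationary phase estimates. It then corrects the approximation by inverting the equation linearized at this singular field. The lifespan and the continuity in $BMO^{-1}$ rest on two further theorems about Koch–Tataru solutions.

### What is new

We construct smooth solutions $U_k$ with data $U(T_*)+\nabla^\perp\psi_k$ at time $T_*$. The stream function $\psi_k$ is bounded, has frequency $N_k$, and is concentrated on a set of measure less than $2^{-k}$. The wave $\nabla^\perp\psi_{k+1}$ dies out in time $N_{k+1}^{-2}$, and its self-interaction leaves $\nabla^\perp\psi_k$ behind. From then on $U_{k+1}$ follows $U_k$. The data converge weakly to $U(T_*)$, but the solutions do not converge to $U$.

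Three things make the proof short.

- **We only perturb smooth solutions.** The frequency $N_{k+1}$ is chosen after $U_k$ is known, so error constants may depend on all earlier steps in any way. There are no exponents to balance, no loss of derivatives, and no singular linearized operator.
- **The recursion is scalar and explicit.** Two orthogonal shear waves, turned by $45^\circ$ at each step, suffice in every dimension. Their amplitudes are affine in the previous scalar, so no square roots or matrix decompositions occur.
- **One norm controls all errors.** It is a weighted sum of Fourier coefficients, and one Gronwall inequality bounds it.

The $\dot W^{-1,\infty}$ bound for $d=2$ appears to be new. So does the continuous family of *periodic* solutions in Section 5, which strengthens [CDP1, Theorem 1.7]. The paper [CDP1] also shows that its solution lies in the Koch–Tataru path space. That is not part of either theorem, and we neither use nor prove it.

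Several ideas are borrowed.

- The transfer from high to low frequencies goes back to Bourgain and Pavlović [BP].
- The time profiles $e^{-N^2t}$ and $e^{-2N^2t}$, and the shrinking of supports by oscillating cutoffs, come from Coiculescu and Palasek [CP] and from [CDP1].
- Planar waves of equal wavelength interact only through the pressure. This was exploited in [CDS], and for Navier–Stokes cascades in [MNY, CLY].
- Lemma 2 is a time-weighted form of the estimate of Lei and Lin [LL]; see also [B].
- Choosing each frequency after all earlier ones follows Nash [N]. Limits of exact finite cascades are used for a different problem in [HQSZ].

### Standard facts and conventions

Theorem 1 uses only the classical local theory for bounded data ([GIM], [KNSS, §4]), in the following form.

**(A)** Smooth divergence-free data with $\|u_0\|_\infty\le B$ generate a unique smooth solution on $[0,c_dB^{-2}]$, and it is bounded there by $2B$. In particular, a smooth solution can be continued as long as it stays bounded.

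**(B)** If a smooth solution is bounded by $B$ on $[\tau,T]$ with $\tau>0$, then each of its space-time derivatives is bounded on $[2\tau,T]$ in terms of $d$, $B$, $\tau$ and the order of the derivative.

The spaces $\dot W^{-1,\infty}\subset BMO^{-1}$ consist of the divergences of $L^\infty$ and $BMO$ tensors, respectively. These homogeneous norms ignore the spatial mean, which is conserved. As in [CDP1], $BMO^{-1}$ is the dual of $\dot F^1_{1,2}$, in which smooth functions are dense. Hence on bounded subsets of $\dot W^{-1,\infty}$, convergence in distributions implies weak-∗ convergence in $BMO^{-1}$.

## 2. A stability lemma

For a scalar, vector or tensor field $g$ and an integer $s\ge-1$, put

$$[g]_s=\sum_{\xi\in\mathbb Z^d}|\xi|^s|\hat g(\xi)|,\qquad [g]_{s,t}=\sum_{\xi\in\mathbb Z^d}|\xi|^s\,m_t(\xi)\,|\hat g(\xi)|,\qquad m_t(\xi)=2+t|\xi|^2 .$$

Here $0^0=1$, and $s=-1$ is used only when $g$ has mean zero. For $s\ge0$ we have $\|\nabla^sg\|_\infty\le[g]_s$. The inequality $m_t(\xi+\zeta)\le m_t(\xi)m_t(\zeta)$ and the Cauchy–Schwarz inequality give

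$$[g_1\otimes g_2]_{0,t}\le[g_1]_{0,t}[g_2]_{0,t},\qquad[\mathbb P\operatorname{div}G]_{-1,t}\le[G]_{0,t},\qquad[w]_{0,t}^2\le[w]_{-1,t}[w]_{1,t}, \tag{2.1}$$

the last for $w$ of mean zero. For such $w$ depending on $t\in[0,T]$, define

$$\|w\|_*=\sup_{0\le t\le T}[w(t)]_{-1,t}+\int_0^T[w(t)]_{1,t}\,dt .$$

By (2.1) and $\sqrt t\,|\xi|\le m_t(\xi)$, each of the quantities

$$\sup_t\,[w]_{-1},\qquad\sup_t\sqrt t\,[w]_0,\qquad\sup_t\,t[w]_1,\qquad\|w\|_{L^2_tL^\infty_x},\qquad\|\nabla w\|_{L^1_tL^\infty_x} \tag{2.2}$$

is at most $\|w\|_*$.

**Lemma 2.** *Let $v$ be smooth and divergence-free on $\mathbb T^d\times[0,T]$, with mean independent of $t$. Put*

$$f=\partial_tv-\Delta v+\mathbb P\operatorname{div}(v\otimes v),\qquad\delta=\exp\Big(8\int_0^T[v]_{0,t}^2\,dt\Big)\int_0^T[f]_{-1,t}\,dt .$$

*If $\delta<1/8$, then the smooth solution $u$ with $u(0)=v(0)$ exists on $[0,T]$, and $\|u-v\|_*\le5\delta$.*

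*Proof.* While $u$ exists, $w=u-v$ has mean zero and satisfies

$$\partial_tw-\Delta w=g:=-\mathbb P\operatorname{div}(v\otimes w+w\otimes v+w\otimes w)-f,\qquad w(0)=0 .$$

Hence $\partial_t|\hat w|+|\xi|^2|\hat w|\le|\hat g|$ for almost every $t$. Multiply by $m_t(\xi)/|\xi|$ and sum over $\xi\ne0$, using $\partial_tm_t=|\xi|^2\le\frac12|\xi|^2m_t$. With $X=[w]_{-1,t}$ and $Y=[w]_{1,t}$, (2.1) gives

$$X'+\tfrac12Y\le2[v]_{0,t}\sqrt{XY}+XY+[f]_{-1,t}\le8[v]_{0,t}^2X+(\tfrac18+X)Y+[f]_{-1,t}.$$

As long as $X\le\frac18$, Gronwall's inequality yields

$$X(t)+\tfrac14\int_0^tY\le\delta<\tfrac18 .$$

By continuity, this bound holds for all $t\le T$ at which $u$ exists. It implies $\|w(t)\|_\infty\le\delta t^{-1/2}$, so by (A) the solution exists on all of $[0,T]$. ∎

## 3. One step of the cascade

Call a smooth function on $\mathbb T^d$ *planar* if it depends only on $(x_1,x_2)$. For such a function write $\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi,0,\dots,0)$. For $k\ge0$, let $R_k$ be the Fourier multiplier on planar functions with symbol

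$$r_k(\xi)=\sin(2\theta-k\pi/2),\qquad r_k(0)=0,$$

where $\theta$ is the polar angle of $\xi\in\mathbb R^2\setminus\{0\}$. The symbol is real and even, so $R_k$ preserves real functions.

Fix $k$. Let $\lambda=1$ if $k$ is even and $\lambda=\sqrt2$ if $k$ is odd. For a large integer $n$, put

$$M=\lambda n,\qquad N=\lambda n^2 .$$

In this section constants may depend on everything except $n$ and $t$. We write

$$g=\mathcal O(\varepsilon)\quad\text{if}\quad[g]_s\le C_s\,\varepsilon N^s\ \text{ for every integer }s\ge0 .$$

Then $\mathcal O(\varepsilon_1)\mathcal O(\varepsilon_2)=\mathcal O(\varepsilon_1\varepsilon_2)$, $\nabla\mathcal O(\varepsilon)=\mathcal O(N\varepsilon)$ and $R_j\mathcal O(\varepsilon)=\mathcal O(\varepsilon)$. Any smooth field independent of $n$ is $\mathcal O(1)$.

**Lemma 3.** *Let $h$ be real and planar, with $|h|\le32$ and $|\operatorname{supp}h|<2^{-k}$, and put $\psi=R_kh$. For every large $n$ there is a real planar $\tilde h$, with $|\tilde h|\le32$ and $|\operatorname{supp}\tilde h|<2^{-k-1}$, such that $\tilde\psi=R_{k+1}\tilde h$ satisfies:*

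*(a) $\tilde\psi=\mathcal O(1)$ and $(\Delta+N^2)\tilde\psi=\mathcal O(N^2/n)$;*

*(b) $\mathbb P\operatorname{div}(\nabla^\perp\tilde\psi\otimes\nabla^\perp\tilde\psi)=-2N^2\,\nabla^\perp\big(\psi+\mathcal O(1/n)\big)$;*

*(c) $\|\nabla^j\tilde\psi\|_p\le33\,N^j\,2^{-(k+1)/p}$ for $j=0,1,2$ and $1\le p\le\infty$;*

*(d) $\|\nabla\tilde\psi\|_\infty\ge10N$ and $\|\Delta\tilde\psi\|_\infty\ge10N^2$.*

*Proof.* **Rotated coordinates.** Let $(y_1,y_2)$ be coordinates along the axes of the $(x_1,x_2)$-plane rotated by $k\pi/4$. In this proof, components and partial derivatives refer to these axes. The operator $\nabla^\perp$ is unchanged by the rotation. Both $\lambda y_1$ and $\lambda y_2$ are integer combinations of $x_1$ and $x_2$, so $2\pi$-periodic functions of $My_i$ and $Ny_i$ are well defined on $\mathbb T^d$.

In these coordinates $R_k=2\partial_1\partial_2\Delta^{-1}$ and $R_{k+1}=(\partial_2^2-\partial_1^2)\Delta^{-1}$. In particular:

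$$\begin{aligned}&r_k=0\ \text{ on both axes};\\&r_{k+1}=-1\ \text{ on the first axis},\quad +1\ \text{ on the second axis},\quad 0\ \text{ on both diagonals}.\end{aligned} \tag{3.1}$$

A planar field $G=(G_1,G_2)$ of mean zero satisfies $\mathbb PG=\nabla^\perp\Delta^{-1}(\partial_1G_2-\partial_2G_1)$. So for a planar field $V=(V_1,V_2)$,

$$\mathbb P\operatorname{div}(V\otimes V)=-\nabla^\perp\Big(\tfrac12R_k(V_1^2-V_2^2)+R_{k+1}(V_1V_2)\Big). \tag{3.2}$$

**A multiplier estimate.** For $\zeta\neq0$ we have $|r_j(\zeta+\xi)-r_j(\zeta)|\le4|\xi|/|\zeta|$. This follows from $|r_j|\le1$ when $|\xi|\ge|\zeta|/2$, and from $|\nabla r_j(\eta)|\le2/|\eta|$ otherwise. Hence, for planar $g$ and $\zeta\in\mathbb Z^2\setminus\{0\}$,

$$\big[R_j(ge^{i\zeta\cdot x})-r_j(\zeta)\,ge^{i\zeta\cdot x}\big]_s\le\frac4{|\zeta|}\,\big[e^{i\zeta\cdot x}\nabla g\big]_s . \tag{3.3}$$

If $\nabla g=\mathcal O(M)$ and $N\le|\zeta|\le2N$, the difference on the left is therefore $\mathcal O(1/n)$.

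**Definition of $\tilde h$.** Fix a smooth $2\pi$-periodic function $\varphi$, supported in $[0,\pi]$ modulo $2\pi$, such that $0\le\varphi\le2$ and $\varphi^2$ has mean $1$. Choose a planar cutoff $0\le\chi\le1$, equal to $1$ on a nonempty open set containing $\operatorname{supp}h$, with $|\operatorname{supp}\chi|<2^{-k}$. Set

$$a=\varphi(My_1)\Big(8\chi+\frac h4\Big),\qquad b=\varphi(My_1)\Big(8\chi-\frac h4\Big),\qquad\tilde h=a\sin Ny_2+b\sin Ny_1 .$$

Since $|h|\le32\chi$ and $\chi h=h$,

$$a,b\ge0,\qquad a+b=16\,\varphi(My_1)\chi\le32,\qquad a^2-b^2=8\,\varphi^2(My_1)\,h . \tag{3.4}$$

Thus $|\tilde h|\le32$. The functions $a,b,\tilde h$ are supported in $E=\operatorname{supp}\chi\cap\{\sin My_1\ge0\}$. The indicator of $\{\sin My_1\ge0\}$ tends weakly to $\frac12$ as $n\to\infty$, so $|E|<2^{-k-1}$ for large $n$.

Each $g\in\{a,b,a^2,b^2,ab\}$ satisfies $g=\mathcal O(1)$ and $\nabla g=\mathcal O(M)$. By (3.1) and (3.3),

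$$\tilde\psi=a\sin Ny_2-b\sin Ny_1+\mathcal O(1/n). \tag{3.5}$$

When we differentiate (3.5), any term in which a derivative falls on $a$ or $b$ gains a factor $M/N=1/n$.

**Proof of (a) and (c).** Part (a) follows from (3.5) and the preceding sentence. So does the pointwise bound $|\nabla^j\tilde\psi|\le N^j(32\cdot\mathbf 1_E+C/n)$ for $j\le2$. This gives (c) once $C/n\le2^{-k-1}$.

**Proof of (b).** By (3.5),

$$V:=\nabla^\perp\tilde\psi=-N\,(a\cos Ny_2,\ b\cos Ny_1)+\mathcal O(N/n).$$

Therefore

$$V_1^2-V_2^2=\tfrac{N^2}2\big(a^2-b^2+a^2\cos2Ny_2-b^2\cos2Ny_1+\mathcal O(1/n)\big),$$

$$V_1V_2=\tfrac{N^2}2\big(ab\cos N(y_1+y_2)+ab\cos N(y_1-y_2)+\mathcal O(1/n)\big).$$

The waves in the first line have frequencies on the axes, where $r_k=0$. Those in the second line have frequencies on the diagonals, where $r_{k+1}=0$. So (3.2), (3.3) and (3.4) give

$$\mathbb P\operatorname{div}(V\otimes V)=-2N^2\,\nabla^\perp\Big(R_k\big(\varphi^2(My_1)h\big)+\mathcal O(1/n)\Big).$$

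Write $\varphi^2(z)=1+\sum_{l\ne0}\gamma_le^{ilz}$, where the $\gamma_l$ decay rapidly. The frequency of $e^{ilMy_1}$ also lies on an axis. By (3.3),

$$\big[R_k\big(\varphi^2(My_1)h\big)-R_kh\big]_s\le C_s\sum_{l\ne0}|\gamma_l|\,(|l|M)^{s-1}\le C_s'\,N^s/n .$$

This proves (b).

**Proof of (d).** For large $n$ there is a point where $\chi=1$ and $\varphi(My_1)\ge1$, and there $a+b\ge16$. Since $|\nabla(a+b)|\le CM$, for large $n$ we have $a+b\ge15$ on a $y$-square of side $2\pi/N$ around that point. On this square $(Ny_1,Ny_2)$ takes every value modulo $2\pi$.

At the value $(0,0)$, (3.5) gives $|\nabla\tilde\psi|\ge N(15/\sqrt2-C/n)$. At the value $(-\frac\pi2,\frac\pi2)$, it gives $|\Delta\tilde\psi|\ge N^2(15-C/n)$. Since $15/\sqrt2>10$, (d) follows. ∎

We can now exchange $\nabla^\perp\psi$ for $\nabla^\perp\tilde\psi$ in the data of any smooth solution. Outside a short initial layer, the solution barely changes.

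**Lemma 4.** *Let $u$ be a smooth solution on $[0,T]$, and let $\psi,\tilde\psi$ be as in Lemma 3. For every large $n$ there is a smooth solution on $[0,T]$ of the form*

$$\tilde u=u+e^{-N^2t}\nabla^\perp\tilde\psi-e^{-2N^2t}\nabla^\perp\psi+w,\qquad w(0)=0,\quad\|w\|_*\le C/n .$$

*Proof.* Put $V=\nabla^\perp\tilde\psi=\mathcal O(N)$. We apply Lemma 2 to

$$v=u+e^{-N^2t}V-e^{-2N^2t}\nabla^\perp\psi .$$

Since $u$ is a solution, the residual of $v$ is

$$\begin{aligned}f={}&-e^{-N^2t}\,\nabla^\perp(\Delta+N^2)\tilde\psi+e^{-2N^2t}\big(\mathbb P\operatorname{div}(V\otimes V)+2N^2\nabla^\perp\psi\big)\\&+e^{-2N^2t}\,\nabla^\perp\Delta\psi+\mathbb P\operatorname{div}\big(v\otimes v-u\otimes u-e^{-2N^2t}V\otimes V\big).\end{aligned}$$

By (a) and (b), the first two terms have the form $e^{-N^2t}\nabla^\perp\mathcal O(N^2/n)$. So does the third, because $\psi$ does not depend on $n$.

In the last term, every product that survives contains a factor $e^{-N^2t}$ and at most one factor $V$. That term is therefore $e^{-N^2t}\,\mathbb P\operatorname{div}\mathcal O(N)$, and $N\le N^2/n$.

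Recall that $[g]_{0,t}=2[g]_0+t[g]_2$, and note that $[\nabla^\perp g]_{-1,t}\le[g]_{0,t}$. We obtain

$$[f]_{-1,t}\le\frac Cn\,N^2(1+N^2t)\,e^{-N^2t},\qquad[v]_{0,t}\le C+CN(1+N^2t)\,e^{-N^2t}.$$

Hence $\int_0^T[f]_{-1,t}\,dt\le C/n$ and $\int_0^T[v]_{0,t}^2\,dt\le C$. So $\delta\le C/n$ in Lemma 2. ∎

## 4. Proof of Theorem 1

It suffices to treat $T_*=0$. In general, apply that case to $U(T_*+\cdot)$ and set $u=U$ on $[0,T_*]$. Adding the weak formulations on $[0,T_*]$ and $[T_*,T]$ gives (1.1), because the two boundary terms at $T_*$ cancel.

### The construction

Put

$$\omega(t)=\sup_{r\ge t^{-1/4}}\frac1{1+F(r)} .$$

This function is nondecreasing, bounded by $1$, and tends to $0$ as $t\downarrow0$. Hence $\int_0^T\omega(t)N^2e^{-N^2t}\,dt\to0$ as $N\to\infty$.

Start from $U_0=U$, $h_0=\psi_0=0$ and $N_0=1$, and apply Lemmas 3 and 4 repeatedly. For $k\ge1$ this produces functions $h_k$ and $\psi_k=R_kh_k$, frequencies $N_k$, and smooth solutions on $[0,T]$,

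$$U_k=U_{k-1}+e^{-N_k^2t}\nabla^\perp\psi_k-e^{-2N_k^2t}\nabla^\perp\psi_{k-1}+w_k,\qquad w_k(0)=0 . \tag{4.1}$$

At each step take $n$ so large that

$$\|w_k\|_*\le2^{-k},\qquad N_k\ge2^kN_{k-1},\qquad\int_0^T\omega(t)\,N_k^2e^{-N_k^2t}\,dt\le4^{-k}. \tag{4.2}$$

By Lemma 3(c) and (d), for $j=0,1,2$, $1\le p\le\infty$ and $k\ge1$,

$$\|\nabla^j\psi_k\|_p\le33\,N_k^j\,2^{-k/p},\qquad\|\nabla\psi_k\|_\infty\ge10N_k,\qquad\|\Delta\psi_k\|_\infty\ge10N_k^2 . \tag{4.3}$$

Define

$$u=U+\nabla^\perp\Psi+w,\qquad\Psi=\sum_{k\ge1}c_k(t)\,\psi_k,\qquad w=\sum_{k\ge1}w_k, \tag{4.4}$$

where

$$c_k(t)=e^{-N_k^2t}-e^{-2N_{k+1}^2t}\in\big[0,e^{-N_k^2t}\big].$$

Then $u(0)=U(0)$ and $\|w\|_*\le1$. In particular, all five quantities in (2.2) are at most $1$ for this $w$.

### $u$ is a weak solution, smooth for $t>0$

By (4.1)–(4.3), for $1\le p<\infty$ and $\tau>0$,

$$\|U_k-U_{k-1}\|_{L^2_tL^p_x}\le C2^{-k/p},\qquad\sup_{\tau\le t\le T}\|U_k-U_{k-1}\|_\infty\le66\,N_ke^{-N_k^2\tau}+2^{-k}\tau^{-1/2}.$$

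So $U_k$ converges in $L^2_tL^p_x$, and uniformly on each $[\tau,T]$. Summing (4.1) shows that the limit is $u$. In particular $u\in L^2_tL^p_x$. By (B), all derivatives of $U_k$ converge locally uniformly on $(0,T]$, so $u$ is a smooth solution there.

Each $U_k$ satisfies (1.1) with data $U_k(0)=U(0)+\nabla^\perp\psi_k$. These data tend to $U(0)$ in distributions, since $\|\psi_k\|_1\le33\cdot2^{-k}$. As $U_k\to u$ in $L^2(\mathbb T^d\times[0,T])$, the limit $u$ satisfies (1.1) with data $U(0)$.

### Upper bounds (property 4)

Put $z_k=N_k\sqrt t$ for $t>0$. For $j=1,2$ we have $z^je^{-z^2}\le\min(z,1/z)$. Since $z_{k+1}\ge2z_k$,

$$\sum_kz_k^j\,e^{-z_k^2}\le\sum_k\min(z_k,1/z_k)\le4 . \tag{4.5}$$

By (4.3), both $\sqrt t\,\|\nabla\Psi\|_\infty$ and $t\|\nabla^2\Psi\|_\infty$ are at most $132$. Adding the bounds for $w$ gives

$$\|u(t)-U(t)\|_\infty\le\frac{133}{\sqrt t},\qquad\|\nabla u(t)-\nabla U(t)\|_\infty\le\frac{133}t .$$

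Since $U$ is smooth on $[0,T]$, these imply the Type I bounds.

Next, the inequality $e^{-r}-e^{-2r}\le re^{-r}$ gives

$$c_k\le\big(e^{-z_k^2}-e^{-z_{k+1}^2}\big)+z_{k+1}^2e^{-z_{k+1}^2}.$$

The first part telescopes, and the second is summed by (4.5). So $\sum_kc_k\le5$ and $\|\Psi(t)\|_\infty\le165$. Also $w=\operatorname{div}(\nabla\Delta^{-1}w)$, with $\|\nabla\Delta^{-1}w\|_\infty\le[w]_{-1}\le1$. Thus $u(t)$ is bounded in $\dot W^{-1,\infty}$, uniformly on $[0,T]$.

### Continuity (property 3)

The series for $\Psi$ converges in $C([0,T];L^1)$, because $\|\psi_k\|_1\le33\cdot2^{-k}$. The series for $w$ converges in the norm $[\,\cdot\,]_{-1}$, uniformly on $[0,T]$. So $u$ is continuous on $[0,T]$ with values in distributions. Being bounded in $\dot W^{-1,\infty}$, it is weak-∗ continuous in $BMO^{-1}$.

### Lower bounds (property 2)

Take $t_k=N_k^{-2}$, so that $c_k(t_k)\to1/e$. At $t=t_k$, the terms of (4.5) with index other than $k$ sum to at most

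$$2N_{k-1}/N_k+2N_k/N_{k+1},$$

which tends to $0$. The vorticity of $\nabla^\perp\psi_k$ is $\Delta\psi_k$, and the corresponding vorticity component of $w$ is bounded by $[w]_1$. So (4.3) and (4.4) show that both

$$\sqrt{t_k}\,\|u(t_k)\|_\infty\qquad\text{and}\qquad t_k\,\|(\partial_1u_2-\partial_2u_1)(t_k)\|_\infty$$

are at least $10/e-1-o(1)$. This exceeds $1$ for large $k$.

If $\|u(t)\|_\infty$ stayed bounded along some sequence $t\downarrow0$, then (A) would bound $u$ on an interval $(0,\tau)$. This contradicts the lower bound just proved. Hence $\|u(t)\|_\infty\to\infty$ as $t\downarrow0$.

### Integral bounds (property 5)

We have already shown that $u\in L^2_tL^p_x$. Distinguishing whether each norm is below or above $t^{-1/4}$ gives

$$\frac{\|u\|_\infty^2}{1+F(\|u\|_\infty)}\le t^{-1/2}+\omega(t)\|u\|_\infty^2,\qquad\frac{\|\nabla u\|_\infty}{1+F(\|\nabla u\|_\infty)}\le t^{-1/4}+\omega(t)\|\nabla u\|_\infty .$$

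So it suffices to show that $\sqrt\omega\,u\in L^2_tL^\infty_x$ and $\omega\nabla u\in L^1_tL^\infty_x$. For the part $U+w$ this follows from (2.2). For the part $\nabla^\perp\Psi$, (4.2) and (4.3) give

$$\|\sqrt\omega\,\nabla\Psi\|_{L^2_tL^\infty_x}\le33\sum_k2^{-k},\qquad\|\omega\,\nabla^2\Psi\|_{L^1_tL^\infty_x}\le33\sum_k4^{-k}.$$

This completes the proof of Theorem 1. ∎

## 5. A continuous family of periodic solutions

The second theorem of [CDP1] gives a family of solutions that branch from $U$ at time $T_*$. They are posed on $\mathbb R^d$ and are shown to be $2\pi$-periodic along a discrete sequence of parameters. Our construction gives a family that stays on the torus. Here we use one more classical fact: smooth solutions on $[0,T]$ depend continuously on their data in the $C^\infty$ topology.

**Theorem 5.** *In the setting of Theorem 1 there are weak solutions $u^\sigma$ on $\mathbb T^d\times[0,T]$, for $0\le\sigma\le1$, all with data $U(0)$, such that:*

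- *$u^0=U$, and $u^\sigma$ has properties 1–5 for every $\sigma>0$;*
- *the family is bounded in $L^\infty_t\dot W^{-1,\infty}_x$;*
- *$\sigma\mapsto u^\sigma$ is continuous into $L^2_tL^p_x$ for every $p<\infty$, and $\sigma\mapsto u^\sigma(t)$ is continuous into $L^\infty$ for every fixed $t$.*

*In particular, the family contains a continuum of distinct solutions, and $u^\sigma(t)\to U(t)$ in $BMO^{-1}$ for every $t$ as $\sigma\to0$.*

*Proof.* Again take $T_*=0$. Put $\alpha_k=\sigma^{2^{-k}}$, so that $\alpha_{k+1}^2=\alpha_k$. Parts (a) and (b) of Lemma 3 remain true, uniformly in $\alpha\in[0,1]$, when $(\psi,\tilde\psi)$ is replaced by $(\alpha^2\psi,\alpha\tilde\psi)$. These are the only parts used in Lemma 4. We may therefore run (4.1) with $\alpha_k\psi_k$ in place of $\psi_k$, provided that one $n$ can be chosen for all $\sigma$ at each step.

Suppose that $\sigma\mapsto U^\sigma_{k-1}$ is continuous into $C^\infty(\mathbb T^d\times[0,T])$. By compactness of $[0,1]$, the constants in Lemma 4 are uniform in $\sigma$. So a single $n$ gives (4.2) for all $\sigma$. The resulting solution $U_k^\sigma$ has data $U(0)+\alpha_k\nabla^\perp\psi_k$. It therefore depends continuously on $\sigma$, and it equals $U$ when $\sigma=0$. This closes the induction.

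Since $\alpha_k\le1$, all upper bounds and convergence estimates of Section 4 hold uniformly in $\sigma$. This gives the boundedness and the continuity of the family. For $\sigma>0$ we have $\alpha_k\to1$, so the lower bounds hold as well.

Finally, the function $\sigma\mapsto\|u^\sigma-U\|_{L^2_{t,x}}$ is continuous and vanishes only at $\sigma=0$. It therefore takes a continuum of values. ∎
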